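\documentclass[11pt,letterpaper]{article}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\spn}{span}

\title{Counterexamples to the Low-Degree Conjecture\\ at Nearly Maximal Degree}
\author{Claude}
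\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The low-degree conjecture of Hopkins predicts that a symmetric planted distribution which fools polynomials of degree $(\log n)^{1+\Omega(1)}$ also fools, after noise, all polynomial-time tests. The known Boolean counterexamples need a small noise rate, and they either reach only polylogarithmic degree (Mao) or use quasi-polynomial time (Buhai, Hsieh, Jain and Kothari). We give a counterexample on graphs with a polynomial-time test, degree $n^{2-\varepsilon}$, and any fixed noise rate below $1$. Its null distribution is $G(n,p)$ with $p=n^{-1/j}$. For each integer $j\ge2$ the degree is within a factor $n^{\varepsilon}$ of the point where testing becomes statistically impossible. For the null distribution $G(n,1/2)$, we reach degree $n/\mathrm{polylog}(n)$ in time $n^{(\log\log n)^{\varepsilon}}$ under small noise, and any polylogarithmic degree in polynomial time under any fixed noise rate below $1$.
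\end{abstract}

\section{Introduction}

Evidence that a statistical problem is computationally hard often takes the form of a lower bound against a restricted class of algorithms. Low-degree polynomials are a popular choice of class, since their power can be calculated and since they match the best known algorithms for planted clique, community detection, sparse PCA and many other tasks (see \cite{hopkins,survey}). Hopkins~\cite{hopkins} proposed conditions under which such a calculation should imply hardness for every efficient algorithm: the null distribution is a product, the planted distribution is invariant under relabeling, and a little noise is applied to the planted sample.

These conditions are now known to be insufficient. Holmgren and Wein~\cite{HW} refuted the conjecture for real-valued data by storing a Reed--Solomon symbol, together with its position, in each coordinate. Their example matches the null distribution up to degree $\Omega(n)$ and has a polynomial-time test, but it depends on one coordinate holding many bits. For Boolean data they obtained an example only after giving up symmetry. In fact, for symmetric Boolean vectors with a null distribution of constant bias, vanishing low-degree advantage implies statistical indistinguishability after noise~\cite{HKKLMT}. The first Boolean setting in which to look for a counterexample is therefore that of graphs.

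Two counterexamples on graphs are known, both with null distribution $G(n,1/2)$ and a sufficiently small noise rate $\delta$. Buhai, Hsieh, Jain and Kothari~\cite{BHJK} reach degree $n^{1-O(\delta)}$ with a test that takes time $n^{O(\log n)}$. Mao~\cite{Mao} refutes the polynomial-time conjecture itself: his test takes time $O(n^2)$, and the degree is $(\log n)^A$ for any constant $A$, with $\delta$ depending on $A$. Chen and Li~\cite{CL} use Mao's code to build an eigenvector test, again at polylogarithmic degree. Polynomial-time tests that beat polynomial degree appear in \cite{BHJK,JV} for real-valued data, but there the null distribution is not a product. All of this left room for two simple repairs of the Boolean conjecture. One could ask for degree $n^{\Omega(1)}$ before concluding polynomial-time hardness, or one could ask for a large amount of noise.

Our first result (Theorem~\ref{thm:sparse}) shows that the conjecture remains false with both repairs in place. The null distribution is $G(n,n^{-1/j})$, the noise rate is any constant below $1$, the test runs in polynomial time, and the degree is $n^{2-1/j-\varepsilon}$. The exponent $2-1/j$ is optimal even for computationally unbounded tests. Our second result (Theorem~\ref{thm:dense}) concerns $G(n,1/2)$. It improves both the degree and the running time of \cite{BHJK}, and it removes the small-noise restriction from the polynomial-time refutation in \cite{Mao}. We do not obtain super-polylogarithmic degree in strictly polynomial time for $G(n,1/2)$; that question remains open.

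\subsection*{Notation}

Asymptotics are as $n\to\infty$ with all parameters called ``fixed'' or ``constant'' held fixed, and $n$ is always assumed to be large. We write w.h.p.\ for ``with probability $1-o(1)$'', $[n]$ for $\{1,\dots,n\}$, and $\log$ for the base-$2$ logarithm. In the random graph $G(n,p)$, each pair of vertices is an edge independently with probability $p$.

\section{The Low-Degree Conjecture}

We use the formulation of \cite[Conjecture~2.2.4]{hopkins} that is considered in \cite{HW}. The coordinates of the data are indexed by the $N=\binom nk$ subsets of $[n]$ of size $k$, and $S_n$ acts by relabeling $[n]$.

\begin{conjecture}\label{conj}
Fix $k\ge1$ and an alphabet $\Omega$ that is either finite or $\RR$. Consider a product distribution $\nu$ on $\Omega^N$ and an $S_n$-invariant distribution $\mu$ on $\Omega^N$ that is $(\log n)^{1+\Omega(1)}$-wise almost independent with respect to $\nu$. Then for every fixed $\delta>0$, no polynomial-time test distinguishes $T_\delta\mu$ from $\nu$.
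\end{conjecture}

\noindent Here a test \emph{distinguishes} $T_\delta\mu$ from $\nu$ if it accepts a sample of $T_\delta\mu$ w.h.p.\ and rejects a sample of $\nu$ w.h.p. We work with $k=2$ and $\Omega=\{0,1\}$, so the data is a graph. Almost independence is a bound on the advantage of low-degree polynomials. Our examples satisfy the following stronger condition, under which that advantage is zero.

\begin{definition}
We call $\mu$ \emph{$D$-wise independent} with respect to $\nu$ if every set of at most $D$ coordinates has the same joint law under $\mu$ as under $\nu$.
\end{definition}

\begin{definition}
A sample of $T_\delta\mu$ is obtained from a sample of $\mu$ by selecting each coordinate independently with probability $\delta$, and redrawing the selected coordinates from $\nu$.
\end{definition}

\noindent Since $\nu$ is a product distribution, $T_\delta$ preserves $D$-wise independence. When $\nu=G(n,p)$, so does relabeling the vertices by an independent random permutation.

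\section{Main Results}

Our first counterexample achieves polynomial time and polynomial degree at once.

\begin{theorem}\label{thm:sparse}
Fix an integer $j\ge2$, a noise rate $\delta\in(0,1)$ and $\varepsilon>0$, and let $\nu=G(n,n^{-1/j})$. For all large $n$ there is an $S_n$-invariant distribution $\mu$ on graphs that is $n^{2-1/j-\varepsilon}$-wise independent with respect to $\nu$, such that a deterministic polynomial-time test distinguishes $T_\delta\mu$ from $\nu$. Moreover, a randomized algorithm with no advice turns a sample of $\nu$ into a sample of $\mu$ in expected polynomial time.
\end{theorem}

\noindent We prove this in Section~\ref{sec:sparse}. Taking $j$ large gives $N^{1-\varepsilon}$-wise independence for any $\varepsilon>0$. For each $j$, the exponent $2-1/j$ cannot be raised, because of the next statement (applied to $T_\delta\mu$).

\begin{proposition}\label{prop:limit}
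Let $\nu=G(n,p)$ with $p\le1/2$ and $Np\to\infty$. Every distribution $\mu$ that is $9Np$-wise independent with respect to $\nu$ is within total variation distance $o(1)$ of $\nu$.
\end{proposition}

\begin{remark}
Conjecture~\ref{conj} allows any product distribution $\nu$, and sparse null distributions are standard in its applications, such as community detection. Our proof uses sparsity in an essential way: an edge is a rare event, yet it survives the noise with constant probability. The versions of the conjecture stated in \cite{BHJK,Mao} restrict $\nu$ to be uniform, and the next theorem addresses that case.
\end{remark}

\begin{theorem}\label{thm:dense}
Let $\nu=G(n,1/2)$. In each of the following settings, for all large $n$ there is an $S_n$-invariant distribution $\mu$ that is $D$-wise independent with respect to $\nu$, and a deterministic test that distinguishes $T_\delta\mu$ from $\nu$ in the stated time.
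\begin{itemize}
\item[(a)] For any fixed $\delta\in(0,1)$ and $A>0$: $D=(\log n)^A$, in polynomial time.
\item[(b)] For any fixed $\delta\in(0,1)$ and $\varepsilon>0$: $D=n^{\Omega(1)}$, in time $n^{(\log\log n)^\varepsilon}$.
\item[(c)] For any fixed $\varepsilon>0$ and any fixed $\delta>0$ that is small enough in terms of $\varepsilon$: $D=n/(\log n)^{O(1)}$, in time $n^{(\log\log n)^\varepsilon}$.
\end{itemize}
\end{theorem}

\noindent We prove this in Section~\ref{sec:dense}. Part (c) should be compared with degree $n^{1-O(\delta)}$ and time $n^{O(\log n)}$ in \cite{BHJK}. Part (a) was known for small $\delta$~\cite{Mao}. In part (a) and in Theorem~\ref{thm:sparse}, the exponent of the running time depends on the fixed parameters, whereas Mao's test takes time $O(n^2)$.

\begin{remark}
Holmgren and Wein suggested repairing the real-valued conjecture by using Ornstein--Uhlenbeck noise $x\mapsto\sqrt{1-\delta}\,x+\sqrt\delta\,y$, with $\nu$ i.i.d.\ standard Gaussian. Theorem~\ref{thm:dense} carries over to this setting (with $k=2$) by the reduction in \cite{BHJK}. Write the entries as $\pm1$ and multiply each by the absolute value of an independent Gaussian. This preserves symmetry and $D$-wise independence. The signs of the noisy entries then have law $T_{\delta'}\mu$, where $1-\delta'=\frac2\pi\arcsin\sqrt{1-\delta}$. In particular, no fixed Ornstein--Uhlenbeck noise rate below $1$ rescues the conjecture.
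\end{remark}

\begin{remark}
Several ingredients come from earlier work. Planting a code of large dual distance is the idea of \cite{HW}, and Reed--Solomon list decoding was brought to this problem in \cite{BHJK}. Growing a labeling from a few guessed vertices is familiar from graph matching (e.g.\ \cite{MX,DL}). From \cite{Mao} we take the use of randomly punctured Reed--Muller codes, and the observation that a monomial lift exposes a code with low-dimensional products on an \emph{arbitrary} set of anchor vertices. What is new in Theorem~\ref{thm:sparse} is a noise-tolerant system of vertex addresses that is found in the null graph, and so costs no independence. What is new in Theorem~\ref{thm:dense} is a way to give each anchor a symbol from a large field, and a test that works when these symbols are only weakly observed.
\end{remark}

Section~\ref{sec:coding} collects the facts about codes and polynomials that we use, and Section~\ref{sec:proofs} contains the constructions and their analysis.

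\section{Coding Theory Preliminaries}\label{sec:coding}

The \emph{dual distance} of a linear code $V\subseteq\FF_q^{n_0}$ is the least weight of a nonzero vector orthogonal to $V$. It exceeds $D$ exactly when any $D$ coordinates of a uniformly random codeword are independent and uniform (see e.g.\ \cite{HW}). For instance, a uniformly random polynomial of degree less than $D$ takes independent uniform values at any $D$ points. The only other fact about codes needed for Theorem~\ref{thm:sparse} is list decoding.

\begin{proposition}[Guruswami--Sudan \cite{GS}]\label{prop:GS}
Given $Y\subseteq\FF_q^2$ and positive integers $D$ and $t>\sqrt{D|Y|}$, one can list all polynomials $f$ of degree less than $D$ whose graph contains at least $t$ points of $Y$, deterministically and in time $\mathrm{poly}(q)$.
\end{proposition}

The rest of this section is used for Theorem~\ref{thm:dense}, which requires codes whose products span a small space.

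\begin{definition}
Let $V^{\langle t\rangle}$ be the span of all coordinatewise products of at most $t$ codewords of $V$, where the empty product is the all-ones vector.
\end{definition}

\begin{proposition}[Algebraic geometry codes]\label{prop:AG}
Let $q=u^2$ for a prime power $u$, and let $i\ge1$. There is a linear code $V$ over $\FF_q$ of length $(u-1)u^i$ and dual distance greater than $u^i$, such that $\dim V^{\langle t\rangle}\le3tu^i+1$ for all $t$.
\end{proposition}

\begin{proof}
The $i$th function field in the tower of Garcia and Stichtenoth~\cite{GaS} has genus $g<u^i$ and more than $(u-1)u^i$ rational places. Let $Q$ be one of them, let $G=3u^iQ$, and obtain $V$ by evaluating the Riemann--Roch space $L(G)$ at $(u-1)u^i$ others. The dual distance is at least $\deg G-2g+2>u^i$ (see \cite[Section~2.2]{Sti}). Products of at most $t$ functions from $L(G)$ lie in $L(tG)$, whose dimension is at most $t\deg G+1$.
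\end{proof}

\noindent For large noise rates we use punctured Reed--Muller codes instead. The binary, constant-degree analogue of the next statement is proved in \cite{Mao} through bias estimates. We need the field and the degree to grow, and we argue differently.

\begin{proposition}[Punctured Reed--Muller codes]\label{prop:RM}
Let $\gamma\in(0,1)$ and $\ell=\lceil4/\gamma\rceil$. Let $m\ge1$ and $1\le b<q/2$ be integers, and put $a=\lfloor\gamma m/2\rfloor$. There is a set $X\subseteq\FF_q^m$ of size $\lfloor q^{(1-\gamma)m}\rfloor$ such that the evaluations on $X$ of the polynomials of total degree at most $2\ell b$ form a code of dual distance at least $\binom{a+b}{b}$.
\end{proposition}

\begin{proof}
Put $D=\binom{a+b}b-1$. Attach to each point of $\FF_q^m$ its vector of monomials of degree at most $b$, and let $\rk(S)$ be the rank of the vectors attached to a set $S$.

First we show that $\rk(S)\le D$ implies $|S|<q^a$. Suppose $|S|=q^a$. A random linear map $\FF_q^m\to\FF_q^a$ identifies at most $q^a/2$ pairs of points of $S$ in expectation, so some linear image of $S$ has at least $q^a/2$ points. A nonzero polynomial of degree at most $b$ on $\FF_q^a$ has at most $bq^{a-1}<q^a/2$ zeros. Pulling these polynomials back to $S$ gives $\rk(S)\ge\binom{a+b}b>D$.

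Next let $X$ be a uniformly random set of the stated size. We claim that with positive probability,
\begin{equation}\label{eq:rank}
|S|\le\ell\cdot\rk(S)\qquad\text{for all $S\subseteq X$ with $|S|\le D$.}
\end{equation}
If this fails, then for some $1\le i\le D$ there are $i$ points of $X$ whose vectors span those of $(\ell-1)i$ further points of $X$. By the first step, any $i\le D$ vectors span the vectors of fewer than $q^a$ points of $\FF_q^m$. So the failure probability is at most
\[
\sum_{i\ge1}q^{(1-\gamma)m\ell i}\,q^{-(1-\gamma/2)m(\ell-1)i}\le\sum_{i\ge1}q^{-mi}<1 .
\]

Finally, fix $X$ satisfying \eqref{eq:rank}, a set $S\subseteq X$ with $|S|\le D$, and $x\in S$. Work modulo the vector attached to $x$. The vectors of the other points remain nonzero, so each nonempty $S'\subseteq S\setminus\{x\}$ has rank at least $\max(1,|S'|/\ell-1)\ge|S'|/(2\ell)$ in the quotient. The matroid partition theorem~\cite{Edm} states that a finite family of vectors splits into $c$ independent sets if every subfamily has size at most $c$ times its rank. Hence $S\setminus\{x\}$ splits into $2\ell$ sets, each of which is independent together with $x$. For each of these sets, some polynomial of degree at most $b$ vanishes on it and equals $1$ at $x$. The product of these polynomials is the indicator of $x$ on $S$. Thus the code restricted to $S$ is all of $\FF_q^S$.
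\end{proof}

\begin{definition}\label{def:cl}
Given $1\le h\le q$ and $y\in\FF_q^K$, let $\ev(y)$ be the vector of values at $y$ of the $h^K$ monomials that have degree less than $h$ in each variable. The \emph{closure} of $Y\subseteq\FF_q^K$ is $\cl(Y)=\{y:\ev(y)\in\spn\ev(Y)\}$.
\end{definition}

\noindent Gaussian elimination computes the closure in time $q^{O(K)}$. The following is a variant of an inequality of Nie and Wang~\cite{NW}.

\begin{proposition}\label{prop:cl}
For every $Y\subseteq\FF_q^K$ we have $|\cl(Y)|\le(q/h)^K|Y|$.
\end{proposition}

\begin{proof}
Take a product of $K$ independent uniformly random $h$-subsets of $\FF_q$. By interpolation, the vectors $\ev(y)$ for $y$ in this grid are linearly independent, so the grid contains at most $|Y|$ points of $\cl(Y)$. On average it contains $(h/q)^K|\cl(Y)|$ of them.
\end{proof}

\section{Proofs}\label{sec:proofs}

We begin with the limit on the degree, and then turn to the two constructions.

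\begin{proof}[Proof of Proposition~\ref{prop:limit}]
Fix a graph $F$ with $|F|\le2Np$ edges, and let $X$ count the edges of the sample $G$ outside $F$. Let $i$ be the least odd integer with $i+1\ge6Np$. The Bonferroni inequalities give
\[
\one_{X=0}-\binom X{i+1}\le\sum_{a=0}^i(-1)^a\binom Xa\le\one_{X=0}.
\]
Multiplied by $\one_{F\subseteq G}$, the middle expression is a polynomial of degree at most $9Np$, so it has the same mean under $\mu$ and $\nu$. Under $\nu$ we have $\PP(X=0)\ge e^{-2Np}$ and $\EE\binom X{i+1}\le(eNp/(i+1))^{i+1}\le e^{-4Np}$. Therefore $\mu(F)\ge(1-e^{-2Np})\nu(F)$. Such graphs $F$ have total $\nu$-probability $1-o(1)$, and the claim follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sparse}}\label{sec:sparse}

If the vertices kept their names, we could cut the vertex pairs into slots of about $1/p$ pairs and let the location of the edge in each slot spell out part of a Reed--Solomon codeword. So the task is to name the vertices in a way that survives relabeling and noise. When $np^j=1$, any $j$ vertices have about one common neighbor. Given a constant number of guessed vertices, we can therefore move from a vertex to a new one in any of $s$ ``directions'', by taking a common neighbor with one of $s$ guessed $(j-1)$-tuples. Sequences of directions serve as addresses.

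Each step multiplies the number of addresses by $s$, and it succeeds with a constant probability that \emph{does not depend on $s$}. For large constant $s$ we obtain nearly $n$ addresses, each of which works with probability $n^{-\eta}$ for a tiny $\eta$. List decoding tolerates this loss. Since the addresses are already present in a sample of $\nu$, only the codeword has to be planted. We repeat the construction $n^{2\eta}$ times so that some copy works w.h.p.

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Let $p=n^{-1/j}$ and $r=2j+1$. Fix a rational $0<\eta\le\min(\varepsilon,1)/(20j)$, and then an integer $s\ge2$ such that
\begin{equation}\label{eq:s}
2r\log\big(6/(1-\delta)^j\big)<\eta\log s .
\end{equation}
Let $\ell$ be the largest integer with $s^\ell\le n^{1/j-3\eta}$.

\medskip\noindent\emph{The template.}
Define a graph $H$ with the following vertices.
\begin{itemize}
\item The \emph{seeds} are the vertices $\sigma_{a,i}$ for $a\in[s]$ and $i\in[j-1]$, and the roots $(i,\emptyset)$ for $i\in[j]$.
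\item The \emph{tree nodes} are the pairs $(i,w)$, where $i\in[j]$ and $w$ is a word over $[s]$ of length between $1$ and $\ell$. The parents of $(i,wa)$ are $(i,w)$ and $\sigma_{a,1},\dots,\sigma_{a,j-1}$. Nodes whose word has length $\ell$ are \emph{leaves}.
\item The \emph{addresses} are the elements $\lambda=(w_1,\dots,w_j)$ of $\Lambda=([s]^\ell)^j$. The parents of $\lambda$ are the leaves $(1,w_1),\dots,(j,w_j)$.
\end{itemize}
The edges of $H$ join each non-seed vertex to its $j$ parents. For $X\subseteq\Lambda$, let $H[X]$ be the subgraph induced by the seeds, $X$, and all ancestors of $X$.

Let $B$ be the power of two in $(1/(2p),1/p]$. Put $q=B^r$, so that $n^2\le q\le n^{5/2}$, and identify $\FF_q$ with $[B]^r$. Set
\[
R=\left\lfloor\frac1{rB}\binom{|\Lambda|}2\right\rfloor,\qquad
t=\lfloor Rn^{-\eta}/4\rfloor,\qquad D=\lfloor Rn^{-6\eta}\rfloor,\qquad T=\lceil n^{2\eta}\rceil .
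\]
Since $|\Lambda|=\Theta(n^{1-3j\eta})$, we have $R=\Theta(n^{2-1/j-6j\eta})$. Hence $D\ge n^{2-1/j-\varepsilon}$, $t\ge n^{1.1}$ and $|\Lambda|\ge B$. Call the first $R$ elements of $\FF_q$ \emph{positions}. Assign distinct pairs of addresses $P(x,i,z)$, in lexicographic order, to the triples consisting of a position $x$, an index $i\in[r]$ and a digit $z\in[B]$. The $B$ pairs with a given $(x,i)$ form a \emph{slot}. For $y\in\FF_q$, let $H(x,y)$ consist of the $r$ edges $P(x,i,y_i)$ together with $H[X]$, where $X$ is the set of their endpoints.

A \emph{placement} is an injective map from the seeds to $[n]$. Given a placement, an \emph{embedding} of one of these graphs into a graph on $[n]$ is an injective extension of the placement that sends edges to edges.

\medskip\noindent\emph{The planted distribution.}
Reserve fixed vertices of $[n]$ for the $\sigma_{a,i}$ and for $T$ disjoint sets of roots. This gives $T$ placements. Among the other vertices fix disjoint sets $V_1,V_2$ of size $\lfloor n/3\rfloor$. Draw $G_0\sim\nu$. Let $U_a$ be the set of $v\in V_1$ for which $a$ is the least index such that $v$ is adjacent to all of $\sigma_{a,1},\dots,\sigma_{a,j-1}$.

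For $c=1,\dots,T$ in turn, we extend the $c$th placement to an injective map $\phi_c$ on the vertices of $H$. Below, ``unused'' means not yet in the image of any of these maps.
\begin{enumerate}
\item Go through the tree nodes from the top down. Send $(i,wa)$ to the first unused vertex of $U_a$ that is adjacent to $\phi_c(i,w)$. If there is none, the node \emph{fails}, and we send it to the first unused vertex of $V_1$.
\item Send each address $\lambda$ to the first unused vertex of $V_2$ whose neighbors among the $\phi_c$-images of the leaves are exactly the images of the parents of $\lambda$. (No vertex qualifies for two addresses.) If there is none, $\lambda$ \emph{fails}. Afterwards, send the failed addresses to the first unused vertices of $V_2$.
\end{enumerate}
In total this uses $O(Ts^\ell)=o(1/p)$ vertices of $V_1$ and $T|\Lambda|=o(n)$ vertices of $V_2$. It never examines a pair inside $V_2$.

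Now draw independent uniformly random polynomials $f_1,\dots,f_T$ over $\FF_q$ of degree less than $D$. Call a slot $(x,i)$ \emph{active} in copy $c$ if exactly one of its pairs is sent by $\phi_c$ to an edge of $G_0$. In each active slot, move that edge to $\phi_c(P(x,i,f_c(x)_i))$. Let $G$ be the resulting graph, and let $\mu$ be the law of a uniformly random relabeling of $G$. This procedure is the sampler promised in the theorem.

The distribution $\mu$ is $S_n$-invariant. To check independence, condition on all pairs that are not inside $V_2$. These pairs are unchanged, and they determine the maps $\phi_c$. The images of the slots are disjoint sets of pairs inside $V_2$. Any $D$ pairs meet at most $D$ slots, and the digits $f_c(x)_i$ of those slots are independent and uniform. Moving a lone edge to a uniformly random place in its slot does not change the law of $B$ i.i.d.\ bits. So $G$ is $D$-wise independent with respect to $\nu$, and hence so is $\mu$.

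\medskip\noindent\emph{The test.}
Given a graph, do the following for each of the $n^{O(1)}$ placements.
\begin{enumerate}
\item List all embeddings of every $H[\{\lambda\}]$ and every $H(x,y)$ by adding one vertex at a time, parents first. Abandon the placement if more than $n^6$ partial embeddings arise.
\item Let $L(\lambda)$ be the set of images of $\lambda$ under embeddings of $H[\{\lambda\}]$, and call $\lambda$ \emph{heavy} if $|L(\lambda)|>n^{8\eta}$. Let $Y$ be the set of $(x,y)$ for which $H(x,y)$ has an embedding. Abandon the placement if $|Y|>Rn^{3\eta}$.
\item List the polynomials $f$ of degree less than $D$ that pass through at least $t$ points of $Y$. Proposition~\ref{prop:GS} applies because $\sqrt{D|Y|}\le Rn^{-3\eta/2}<t$.
\item Let $E_f$ be the set of vertex pairs $\{u,v\}$ with $u\in L(\lambda)$ and $v\in L(\lambda')$, where $\{\lambda,\lambda'\}$ ranges over those pairs $P(x,i,f(x)_i)$ that contain no heavy address. Accept if, for some listed $f$, at least $t$ pairs of $E_f$ are edges.
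\end{enumerate}
Reject if no placement accepts. The test runs in polynomial time, and its output is unchanged by relabeling the input.

\medskip\noindent\emph{The null case.}
By Chernoff bounds, w.h.p.\ all degrees are at most $2np$ and any $j-1$ vertices have at most $2/p$ common neighbors. For a placement, let $U$ consist of the seeds and all vertices that are adjacent to all of $\sigma_{a,1},\dots,\sigma_{a,j-1}$ for some $a$. On the event above, for every placement only $O(n)<t/2$ edges meet $U$.

Fix a placement. Reveal the pairs that meet a seed, and then the pairs that meet $U$. Every embedding sends tree nodes into $U$, so this determines the lists $L(\lambda)$, and hence the set $E_f$ for every polynomial $f$. Note that $|E_f|\le rRn^{16\eta}$. The unrevealed pairs are still independent, so the probability that at least $t/2$ unrevealed pairs of $E_f$ are edges is at most
\[
\big(2e|E_f|p/t\big)^{t/2}\le\big(O(n^{17\eta-1/j})\big)^{t/2}\le2^{-t}.
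\]
There are $n^{O(1)}q^D=2^{o(t)}$ choices of a placement and a polynomial. So the test rejects w.h.p.

\medskip\noindent\emph{The planted case.}
We may ignore the relabeling. Let $\tilde G$ be the result of applying the noise to $G$. Call a position $x$ \emph{intact} in copy $c$ if no vertex of $H(x,f_c(x))$ fails, the $r$ slots of $x$ are active, and the noise selects none of the images of the edges of $H(x,f_c(x))$. In this case $\phi_c$ embeds $H(x,f_c(x))$ into $\tilde G$.

We first show that w.h.p.\ some copy has at least $2t$ intact positions. Each $|U_a|$ is binomial with mean $(1+o(1))/(3p)$, so w.h.p.\ all are at least $1/(4p)$. Condition on such sets $U_a$, on the polynomials, and on the searches, slots and noise of the copies before $c$. Fix a position $x$.

The search for a tree node $(i,wa)$ examines the pairs between $\phi_c(i,w)$ and at least $1/(5p)$ unused vertices of $U_a$. None of these pairs was examined before, since an unused vertex has never been a parent and the sets $U_a$ are disjoint. So the search succeeds with conditional probability at least $1-e^{-1/5}>1/6$. After the trees are built, each of at least $n/4$ unused vertices of $V_2$ qualifies for a given address with probability $p^j(1-p)^{js^\ell-j}\ge1/(2n)$, independently across vertices. Dividing these vertices into $2r$ nearly equal groups, one for each address of $H(x,f_c(x))$, shows that with probability $\Omega(1)$ none of these addresses fails. Each slot is independently active with probability $Bp(1-p)^{B-1}\ge1/(2e)$. Finally, $H(x,f_c(x))$ has at most $2rj\ell$ tree nodes, each with $j$ edges to its parents, and $O(1)$ other edges. So $x$ is intact with probability at least
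\[
\Omega(1)\cdot\big((1-\delta)^j/6\big)^{2rj\ell}\ge n^{-\eta},
\]
by \eqref{eq:s} and $j\ell\le\log n/\log s$. The number of intact positions is at most $R$ and has mean at least $Rn^{-\eta}$, so it is at least $2t$ with conditional probability at least $n^{-\eta}/2$. All copies fall short with probability at most $(1-n^{-\eta}/2)^T=o(1)$.

Next we bound the number of false embeddings. Fix $c$ and use the $c$th placement, which is not random. The graph $\tilde G$ is $D$-wise independent, and the graphs being embedded have $O(\log n)$ edges. So expected numbers of embeddings may be computed under $\nu$, where each non-seed vertex contributes a factor of at most $np^j=1$. This gives
\[
\EE|L(\lambda)|\le1,\qquad\EE|Y|\le Rqp^r\le R,
\]
and the expected number of partial embeddings is $O((Rq+|\Lambda|)\log n)\le n^5$. By Markov's inequality the placement is abandoned with probability $O(n^{-3\eta})$, and the expected number of heavy addresses is at most $|\Lambda|n^{-8\eta}$.

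Let $m(\lambda)$ count the slots $(x,i)$ with $\lambda\in P(x,i,f_c(x)_i)$. This is a sum of pairwise independent indicators and has mean at most $|\Lambda|/B$. Since $|\Lambda|\ge B$, we get $\EE m(\lambda)^2\le2|\Lambda|^2/B^2$. By Cauchy--Schwarz,
\[
\EE\sum_{\lambda\text{ heavy}}m(\lambda)\le\big(|\Lambda|n^{-8\eta}\big)^{1/2}\big(2|\Lambda|^3/B^2\big)^{1/2}=O(Rn^{-4\eta}).
\]
So this sum exceeds $t$ with probability $O(n^{-3\eta})$.

Since $Tn^{-3\eta}=o(1)$, w.h.p.\ none of the $T$ placements is abandoned and the sum is at most $t$ for all of them. Take a copy $c$ with at least $2t$ intact positions. Step~3 lists $f_c$. At least $t$ intact positions involve no heavy address, and they supply distinct edges $\phi_c(P(x,1,f_c(x)_1))$ of $\tilde G$ that lie in $E_{f_c}$. So the test accepts.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dense}}\label{sec:dense}

In $G(n,1/2)$ the addresses above are not available, so we follow \cite{Mao} and avoid naming the vertices. Many vertices serve as \emph{anchors}, each carrying an independent random codeword whose coordinates are indexed by other vertices, called \emph{rows}. If products of codewords span a small space, then the symbols that the rows receive from any sufficiently many anchors satisfy polynomial relations.

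In \cite{Mao} the symbol of a row and an anchor is the single bit between them. To raise the degree we need a field of polylogarithmic size. We store the larger symbol in correlations between the neighborhoods of the row, the anchor and a few guessed seeds. The $d$-subsets of $s$ seeds provide $\binom sd$ such correlations, so $O((\log\log n)^{1/d})$ seeds are enough. After noise, each row yields only a long list of candidates for its symbols. The test repeatedly intersects these lists with a closure, which removes every point in the null case and keeps most true points in the planted case. The following lemma carries this out for a general code.

\begin{lemma}\label{lem:transfer}
Fix $\delta\in(0,1)$, an integer $d\ge1$, and a rational $0<\alpha<\frac2\pi(1-\delta)^{2d+4}$. There are constants $M$ (a power of $4$) and $C$ with the following property. Let $q$ be a power of $M$ with $C\le q\le(\log n)^{O(1)}$, and let $V$ be a linear code over $\FF_q$ of length $n_0\le n/\log n$ and dual distance greater than $D\ge2$. Suppose that
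\[
\Delta:=\dim V^{\langle t\rangle}\le n_0/(\log n)^4,\qquad\text{where }t=\lceil Cq^{1-\alpha}\log_qn\rceil .
\]
Then there is an $S_n$-invariant $\mu$ that is $D$-wise independent with respect to $\nu=G(n,1/2)$, and a deterministic test that distinguishes $T_\delta\mu$ from $\nu$ in time $n^{O((\log q)^{1/d})}$. The test needs to know $q$ but not $V$.
\end{lemma}

\begin{proof}
Let $\rho=1-\delta$, and let
\[
\beta=\sqrt{2/\pi}\;\rho^{d+2}\;\EE\max(G_1,\dots,G_M)
\]
for independent standard Gaussians $G_m$. As $M\to\infty$ we have $\beta^2/(2\ln M)\to\frac2\pi\rho^{2d+4}$. So we can fix $M$ and positive rationals $\tau<\beta$ and $\alpha'$ with $\alpha<\alpha'<\tau^2/(2\ln M)$. The constant $C$ will be large in terms of these. Write $q=M^g$, identify $\FF_q$ with $[M]^g$, and put
\[
K=\left\lceil\frac{2\log_qn}{\alpha'-\alpha}\right\rceil,\qquad h=\lceil q^{1-\alpha}\rceil,\qquad T=\lceil\log n\rceil .
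\]
Then $K\to\infty$, $q^K=n^{O(1)}$ and $Kh\le t$. Closures are taken with this $h$ (Definition~\ref{def:cl}). Let $s=O((\log q)^{1/d})$ be the least integer with $\binom sd\ge gM$, and fix distinct $d$-subsets $S_{i,m}\subseteq[s]$ for $i\in[g]$ and $m\in[M]$. We write graphs as symmetric $\pm1$ matrices. The noise then multiplies each entry by an independent sign of mean $\rho$.

\medskip\noindent\emph{The planted distribution.}
Divide $[n]$ into seeds $\sigma_1,\dots,\sigma_s$, a set $\cR$ of $n_0$ rows (indexing the coordinates of $V$), a set $\cA$ of $\lfloor n/q^2\rfloor$ anchors, and the remainder $Z$. Draw all entries of $A$ other than those between $\cR$ and $Z$ independently and uniformly. For $v\in\cA$, $i\in[g]$ and $m\in[M]$, define a unit vector in $\RR^Z$ by
\[
w_{v,i,m}(z)=|Z|^{-1/2}A_{vz}\prod_{a\in S_{i,m}}A_{\sigma_az}.
\]
Let $W$ be the matrix with these $L=|\cA|gM\le|Z|$ columns. Replacing all singular values of $W$ by $1$ gives a matrix with orthonormal columns $o_{v,i,m}$.

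For $x\in\RR^Z$, let $y_v(x)\in\FF_q$ be the symbol whose $i$th digit is the $m$ that maximizes $\langle o_{v,i,m},x\rangle$. If $x$ is a standard Gaussian vector, then the symbols $y_v(x)$ for $v\in\cA$ are independent and uniform. Draw independent uniformly random codewords $c_v\in V$ for $v\in\cA$. Then, independently for each row $u$, draw a standard Gaussian vector $x_u$ conditioned on $y_v(x_u)=c_v(u)$ for all $v\in\cA$, and set $A_{uz}=\sign x_u(z)$ for $z\in Z$. Let $\mu$ be the law of a uniformly random relabeling of $A$.

For any $D$ rows $u$, all the symbols $c_v(u)$ are independent and uniform. So, given the entries drawn at the start, the vectors $x_u$ of these rows are independent standard Gaussians. It follows that $\mu$ is $D$-wise independent.

We will need $o_{v,i,m}$ to be close to $w_{v,i,m}$. The rows of the matrix $|Z|^{1/2}W$ are independent, centered and isotropic. Conditioning on the entries $A_{\sigma_az}$ shows that their sub-Gaussian norm is $\kappa=O(\sqrt{gM})$. For a $|Z|\times L$ matrix with such rows, all singular values are $\sqrt{|Z|}\pm O(\kappa^2\sqrt L)$ with probability at least $1-2e^{-L}$ \cite[Theorem~4.6.1]{Ver}. Hence w.h.p.
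\begin{equation}\label{eq:polar}
\|o_{v,i,m}-w_{v,i,m}\|=O(\xi)\quad\text{for all }v,i,m,\qquad\text{where }\xi=(gM)^{3/2}/q .
\end{equation}
We can make $\xi$ as small as we like by increasing $C$.

\medskip\noindent\emph{The test.}
Let $\tilde A$ be the input. Let $P_0$ be its first $2q^2K$ vertices, and let $P_1,\dots,P_{T+1}$ be the next blocks of $\lfloor n/(\log n)^2\rfloor$ vertices each. Try every choice of distinct seeds $\sigma_1,\dots,\sigma_s$ outside these blocks, and every $K$-subset $J\subseteq P_0$. Let $Z'$ be the set of non-seed vertices outside the blocks. For $v\in J$, $u\in P_1\cup\dots\cup P_{T+1}$ and $y\in\FF_q^J$, define
\[
\tilde w_{v,i,m}(z)=n^{-1/2}\tilde A_{vz}\prod_{a\in S_{i,m}}\tilde A_{\sigma_az}\quad(z\in Z'),\qquad
F_u(y)=\frac1{Kg}\sum_{v\in J}\sum_{i=1}^g\langle\tilde A_u,\tilde w_{v,i,y_{v,i}}\rangle .
\]
Here $\tilde A_u=(\tilde A_{uz})_{z\in Z'}$, and $y_{v,i}$ is the $i$th digit of $y_v$. The list of $u$ is $L_u=\{y:F_u(y)\ge\tau\}$. Compute
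\[
Y_0=\FF_q^J,\qquad Y_i=\cl\Big(Y_{i-1}\cap\bigcup_{u\in P_i}L_u\Big)\quad(1\le i\le T).
\]
Accept if $Y_T\ne\emptyset$ for some choice. There are at most $n^s(2eq^2)^K=n^{s+O(1)}$ choices, and each takes polynomial time.

\medskip\noindent\emph{The null case.}
Fix a choice. By Hoeffding's inequality, with probability $1-\exp(-n^{\Omega(1)})$ all inner products between distinct vectors $\tilde w_{v,i,m}$ are at most $n^{-1/3}$ in absolute value. Condition on such vectors. A sum of $Kg=O(\log n)$ of them has squared norm at most $(1+o(1))Kg$. The vectors $\tilde A_u$ are independent and uniform, so Hoeffding's inequality gives, for each $y$,
\[
\PP(y\in L_u)\le\exp\big(-(1-o(1))\tau^2Kg/2\big)\le q^{-\alpha'K}.
\]
The lists of $P_i$ are independent of $Y_{i-1}$. By Proposition~\ref{prop:cl},
\[
\EE|Y_i|\le q^{\alpha K}\cdot n\cdot q^{-\alpha'K}\,\EE|Y_{i-1}|\le\EE|Y_{i-1}|/n .
\]
Thus $\PP(Y_T\ne\emptyset)\le q^Kn^{-T}$. Since $s=O(\log\log n)$, a union bound over the choices shows that the test rejects w.h.p.

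\medskip\noindent\emph{The planted case: many lists contain the true point.}
W.h.p.\ the relabeling puts the true seeds outside the blocks and at least $K$ anchors in $P_0$. Consider the choice consisting of the true seeds and the first $K$ anchors $J$ in $P_0$. For a row $u$ in $P_1\cup\dots\cup P_{T+1}$, put $y^u=(c_v(u))_{v\in J}$, and call $u$ \emph{good} if $y^u\in L_u$.

Extend all vectors by zero to $\RR^n$. For indices $f,f'\in J\times[g]\times[M]$, the quantity $\sqrt{n|Z|}\,\langle\tilde w_f,w_{f'}\rangle$ is a sum of $|Z\cap Z'|\ge(1-q^{-2}-o(1))n$ independent signs, each of mean $\rho^{d+1}\one_{f=f'}$. By Hoeffding's inequality and \eqref{eq:polar}, w.h.p.
\begin{equation}\label{eq:overlap}
\langle\tilde w_f,o_{f'}\rangle=\rho^{d+1}\one_{f=f'}+O(\xi)+o(1)\qquad\text{for all }f,f'.
\end{equation}
Condition on the relabeling, on $W$ and on the vectors $\tilde w_f$, and assume \eqref{eq:overlap}. For a single row $u$, the vector $x_u$ is then standard Gaussian, $c_v(u)=y_v(x_u)$, and $\tilde A_u$ is uniform. Since $D\ge2$, the events that different rows are good are pairwise independent.

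Fix $u$, $v\in J$ and $i\in[g]$, and drop $v,i$ from the notation. Put $G_m=\langle o_m,x_u\rangle$ and $G=(G_1,\dots,G_M)$, and let $m^*$ be the index of the largest $G_m$. Put $\theta_z=(o_m(z))_{m\in[M]}$, so that $\sum_z\|\theta_z\|^2=M$. For $z\in Z$ we have
\[
\EE[\sign x_u(z)\mid G]=\sqrt{2/\pi}\,\langle\theta_z,G\rangle+e_z,\qquad(\EE e_z^2)^{1/2}\le\|\theta_z\|^2 .
\]
Indeed, $x_u(z)$ is $\langle\theta_z,G\rangle$ plus an independent Gaussian, so conditioning on $G$ scales the norm of the degree-$b$ Hermite component of the sign function by $\|\theta_z\|^b$, and the degree-one coefficient is $\sqrt{2/\pi}$. For $z\in Z'\setminus Z$, the entry $\tilde A_{uz}$ is uniform and independent of $G$. Therefore
\begin{align*}
\EE\langle\tilde A_u,\tilde w_{m^*}\rangle
&=\rho\sqrt{2/\pi}\sum_{m,m'}\langle\tilde w_m,o_{m'}\rangle\,\EE[G_{m'}\one_{m^*=m}]+O(M^2/\sqrt n)\\
&=\beta+O(M^2\xi)+o(1).
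\end{align*}
Also $\EE\langle\tilde A_u,\tilde w_{m^*}\rangle^2\le\sum_m\|\tilde w_m\|^2\le M$. Averaging over $v$ and $i$, for large $C$ we get $\EE F_u(y^u)\ge(\beta+\tau)/2$ and $\EE F_u(y^u)^2\le M$. By Cauchy--Schwarz, $\EE F_u(y^u)\le\tau+\sqrt{M\,\PP(u\text{ is good})}$. So $u$ is good with probability at least $(\beta-\tau)^2/(4M)=\Omega(1)$.

W.h.p.\ the block $P_{T+1}$ contains at least $n_0/(2(\log n)^2)$ rows, and this number tends to infinity because $\Delta\ge1$. By Chebyshev's inequality, w.h.p.\ $P_{T+1}$ contains $\Omega(n_0/(\log n)^2)$ good rows.

\medskip\noindent\emph{The planted case: a true point survives.}
For $u\in P:=P_1\cup\dots\cup P_{T+1}$, let $b_u=\ev(y^u)$ if $u$ is a good row, and $b_u=0$ otherwise. Each coordinate of $\ev(y^u)$, as a function of the row $u$, is a product of at most $Kh\le t$ codewords. So the vectors $b_u$ span a space of dimension at most $\Delta$. Let $E_0$ be the whole ambient space, and let
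\[
E_i=\spn\{b_u:u\in P_i,\ b_u\in E_{i-1}\}\qquad(1\le i\le T).
\]
By induction on $i$, every $y$ with $\ev(y)\in E_i$ belongs to $Y_i$. Indeed, each nonzero generator $b_u$ of $E_i$ has $y^u\in Y_{i-1}\cap L_u$.

Now condition on all the randomness except the order of the vertices within $P$. That order is uniformly random, and the vectors $b_u$ do not depend on it. Let $u$ be the vertex at a fixed place of $P_{T+1}$, and let $i\le T$. Given $P_1,\dots,P_{i-1}$ and the set $P_i\cup\{u\}$, the vertex $u$ is a uniformly random member of this set. Consider the members whose vectors lie in $E_{i-1}$. At most $\Delta$ of them have a vector outside the span of the others. Hence
\[
\PP(b_u\in E_{i-1}\setminus E_i)\le\Delta/(|P_i|+1).
\]
Summing over $i$ and over the places of $P_{T+1}$, the expected number of $u\in P_{T+1}$ with $b_u\notin E_T$ is at most $T\Delta=o(n_0/(\log n)^2)$. So w.h.p.\ some good row $u\in P_{T+1}$ has $b_u\in E_T$. Then $y^u\in Y_T$, and the test accepts.
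\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
In part (a) take $d=1$. In parts (b) and (c) take an integer $d>1/\varepsilon$. We will choose $q$ constant in (a) and polylogarithmic in (b) and (c), so Lemma~\ref{lem:transfer} gives the stated running times. It remains to supply the codes.

For (a) and (b), fix any $\alpha$ allowed by the lemma. Let $V$ be the code of Proposition~\ref{prop:RM} with $\gamma=\alpha/4$, $m=\lfloor\log_qn\rfloor$ and $b=\lfloor q^\gamma\rfloor$. Its length is $n_0=\lfloor q^{(1-\gamma)m}\rfloor\le n^{1-\gamma}$. The space $V^{\langle t\rangle}$ consists of evaluations of polynomials of degree at most $2\ell bt=O(q^{1-3\gamma}m)$. So once $q$ exceeds a large enough constant,
\[
\dim V^{\langle t\rangle}\le\binom{m+2\ell bt}m\le\big(O(q^{1-3\gamma})\big)^m\le q^{(1-2\gamma)m}\le n_0\,n^{-\gamma+o(1)} .
\]
Thus the lemma applies with $D=\binom{a+b}b-1$, where $a=\lfloor\gamma m/2\rfloor$. For (a), let $q$ be a large constant power of $M$ with $b>A$. Then $D=\Theta((\log n)^b)\ge(\log n)^A$. For (b), let $q$ be the least power of $M$ with $q^\gamma\ge(\log n)^2$. Then $b/a\ge q^{\gamma/2}$, and so $D+1\ge(b/a)^a\ge n^{\gamma^2/4-o(1)}$.

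For (c), suppose that $(1-\delta)^{2d+4}>\pi/4$, so that the lemma allows some $\alpha>1/2$. Let $q=u^2$ be the least power of $M$ with $q^{\alpha-1/2}\ge(\log n)^6$. Let $V$ be the code of Proposition~\ref{prop:AG}, with $i$ as large as possible subject to $n_0=(u-1)u^i\le n/\log n$. Then
\[
\frac{n_0}{\dim V^{\langle t\rangle}}\ge\frac{u-1}{4t}=\Omega\Big(\frac{q^{\alpha-1/2}}{\log n}\Big)\ge(\log n)^4 ,
\]
and the lemma applies with $D=u^i\ge n/(q\log n)=n/(\log n)^{O(1)}$.
\end{proof}

\end{document}
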